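\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheoremstyle{caps}{6pt}{6pt}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{caps}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newcommand{\Remark}{\noindent\textsc{Remark}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\epsilon}

\title{Causal Sets: How Sharply Does Order Fix Geometry?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\it Two smooth spacetimes that both fit one causal set, sprinkled at density $\rho$, are shown here to have the same conformal geometry up to an error $\rho^{-1+\eps}$. This is nearly the square of the Poisson error that limits their agreement in volume. In four or more dimensions the exponent cannot be improved.}

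\noindent{\it For background on causal sets, see [1] and [2]. A short glossary follows the references.}

\section*{Introduction}

The central kinematical conjecture of Sorkin's notes [1], the Hauptvermutung, says that two spacetimes which approximate the same causal set (causet) must approximate each other. It leaves open how closely. Two answers suggest themselves: the spacing $\rho^{-1/d}$ between elements, and the relative fluctuation $\rho^{-1/2}$ of a macroscopic count. We will see that the light cones are fixed far more sharply than either.

For smooth spacetimes of dimension $d\ge3$, and for every $\eps>0$, we prove that: $(i)$ any roughly uniform embedding of a sprinkled causet into a second spacetime lies within $\rho^{-1+\eps}$ of a diffeomorphism with bounded derivatives; $(ii)$ this diffeomorphism is conformal up to an error $\rho^{-1+\eps}$, in as many derivatives as one likes; $(iii)$ for vacuum spacetimes such as Schwarzschild, the whole metric is fixed to that accuracy apart from one constant scale factor; and $(iv)$ when $d\ge4$, the exponent $-1$ in $(ii)$ is the best possible.

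A rough count explains the exponent. Among $\rho$ points there are about $\rho^2\delta$ pairs within a distance $\delta$ of being null separated, and each imposes an inequality on any embedding. There are only of order $\rho$ coordinates to adjust, so the system ought to become rigid once $\delta\gg1/\rho$. The count proves nothing, because the inequalities are one-sided and strongly dependent, and because the second metric is also unknown. Indeed, for $d=2$ most of them follow from a few by transitivity. What makes the count correct for $d\ge3$ is that light cones cross one another transversally.

After recalling earlier work and stating the theorem, we identify the two spacetimes roughly, sharpen the identification, draw the consequences, and finally show that it cannot be sharpened further.

\section*{Origins of the problem}

In the continuum, order determines the conformal metric. We will use this result of Hawking, King and McCarthy [3] and Malament [4] in the form stated in [7]: {\it a bijection between distinguishing spacetimes of the same dimension $d\ge3$ that preserves the chronological relation in both directions is a smooth conformal diffeomorphism.}

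Bombelli and Meyer [5] treated sprinklings in the limit of infinite density, and Bombelli [6] proposed to compare spacetimes through the probabilities they assign to finite causets. Braun [7] has proved, under causality and completeness assumptions, that these probabilities taken for all cardinalities determine the spacetime. M\"uller [8] has shown that the finite conjecture can fail when the geometry is unrestricted, and has proved a version of it for a distance built from volumes of pasts and futures.

The closest predecessor of this paper is Madsen's quantitative theorem [9]. He assumes that both embeddings reproduce volumes and proper times on mesoscopic scales, and constructs an approximate isometry between the interiors. At his optimal smoothing scale the tolerance governing the error is $\rho^{-2/(5d)}$ up to logarithms, or $\rho^{-1/10}$ in four dimensions. In [10] he reconstructs the Riemann tensor from interval counts, with an error tending to zero. We assume bounds on more derivatives of the metric than [9] does, and our constants are not explicit. On the other hand we assume nothing about chains and very little about volumes, and the exponent we obtain is optimal.

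The embedding procedures of [9], [10] and [11] all estimate distances by counting, and so inherit the fluctuations of the counts. Our argument uses instead the individual relations between nearly null pairs. (For the related problem of locating the vertices of a random geometric graph in a known space, see [12].) Two of its tools are borrowed: the $TT^*$ method for averages over hypersurfaces [13], and the idea of bounding a randomly sampled operator by sampling first its rows and then its columns [14].

\section*{When does a second spacetime fit the same causet?}

Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension $d\ge3$ and signature $(-+\cdots+)$. We write $\le$ and $\ll$ for the causal and chronological relations, $J(p,q)$ and $I(p,q)$ for the closed and open intervals, and $V$ for volume. Standard facts of causality theory can be found in [15]. Let $U\subset M$ be open with compact closure, for example an interval or a slab with compact slices. Let $C$ be a Poisson sprinkling of $U$ at density $\rho$, with the order $\prec$ induced from $M$. An event has {\it overwhelming probability} if it fails with probability $O(\rho^{-n})$ for every $n$.

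In view of [8], the rival spacetimes must be restricted somehow. A {\it bounded family} consists of a manifold $M'$ of any dimension $\ge2$, a compact set $L\subset M'$, and a set $\mathcal G$ of smooth Lorentzian metrics on $M'$ such that
\begin{itemize}
\item $\mathcal G$ is compact under $C^\infty$ convergence on compact sets;
\item the future cones of all $g'\in\mathcal G$ lie within those of one globally hyperbolic metric $\hat g$.
\end{itemize}
An example is the set of all metrics $-n^2dt^2+h_t$ on $\R\times\Sigma$, with $\Sigma$ compact and $L=[0,1]\times\Sigma$, that obey given bounds on $n$, $h_t$, their inverses and their derivatives.

Fix a number $b\ge1$, as large as we please. An injection $f:C\to L$ is an {\it $\alpha$-uniform embedding} into $(M',g')$ if the causal relation of $g'$ induces exactly the order $\prec$, and if
\begin{equation}
b^{-1}V'(A)-\alpha\;\le\;N(A)/\rho\;\le\;b\,V'(A)+\alpha \label{unif}
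\end{equation}
for every closed $g'$-interval $A$ contained in some $J'(f(x),f(y))$. Here $N(A)$ is the number of points of $f(C)$ in $A$. Thus number need only match volume within a constant factor, and only macroscopically. Distances and $C^k$ norms below refer to fixed auxiliary Riemannian metrics.

\begin{theorem}
Fix $(M,g)$, $U$, an open set $U_0$ with $\overline{U_0}\subset U$, a bounded family, $b\ge1$, an integer $k\ge0$ and $\eps>0$. There are $\alpha>0$ and $B<\infty$ such that, with overwhelming probability, the following holds for every $g'\in\mathcal G$ and every $\alpha$-uniform embedding $f$ of $C$ into $(M',g')$.

The dimension of $M'$ is $d$, and there are a $C^{k+1}$ embedding $\Phi:U_0\to M'$, preserving time orientation, and a function $\Omega>0$ on $U_0$ such that
\begin{align}
\operatorname{dist}(f(x),\Phi(x))&\le\rho^{-1+\eps}\qquad(x\in C\cap U_0),\label{pos}\\
\|\Phi^*g'-\Omega^2g\|_{C^k(U_0)}&\le\rho^{-1+\eps}.\label{conf}
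\end{align}
The norms $\|d\Phi\|_{C^k}$, $\|(d\Phi)^{-1}\|_{C^0}$ and $\|\ln\Omega\|_{C^k}$ are at most $B$.
\end{theorem}

\Remark The rival metric and the embedding may both be chosen after $C$ has been seen. Finitely many bounded families, with different topologies and dimensions, can be allowed at once.

\section*{A rough identification}

Condition (\ref{unif}) is needed only to show that $f$ is somewhere near a conformal map, with no rate.

\begin{lemma}
Let $\rho_n\to\infty$ and $\alpha_n\to0$. Let $C_n\subset U$ be finite sets whose counting measures, divided by $\rho_n$, converge weakly on $\overline U$ to $V|_U$. Let $f_n$ be an $\alpha_n$-uniform embedding of $C_n$ into $(M',g_n)$, with $g_n\in\mathcal G$. Then $\dim M'=d$, and along a subsequence $g_n\to g_\infty\in\mathcal G$ and $\operatorname{dist}(f_n,F)\to0$ uniformly on compact subsets of $U$. Here $F:(U,g)\to(M',g_\infty)$ is a smooth conformal embedding, and
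\[
F(I(x_-,x_+))=I(F(x_-),F(x_+))\qquad\text{whenever }x_-\ll x_+\text{ and }J(x_-,x_+)\subset U .
\]
\end{lemma}

\begin{proof}
Pass to a subsequence along which $g_n\to g_\infty$ and the graphs of the $f_n$ converge, in the Hausdorff metric, to a compact set $\Gamma\subset\overline U\times L$. Write $x\sim p$ for $(x,p)\in\Gamma$. Every $x\in U$ has at least one partner $p$. Unmarked relations in $M'$ refer to $g_\infty$.

Suppose $p_n\to p$ and $q_n\to q$ in $M'$. If $p\ll q$, then $p_n\ll q_n$ for $g_n$ when $n$ is large. If $p_n\le q_n$ for $g_n$, then $p\le q$ by the limit curve theorem, since the connecting curves stay in a compact $\hat g$-interval. As $J(p,q)\setminus I(p,q)$ has measure zero, the volumes of the intervals $J_{g_n}(p_n,q_n)$ converge to that of $J(p,q)$. For $x\sim p$ and $y\sim q$ we deduce three facts.

(a) If $x\ll y$ then $p\le q$, and if $p\ll q$ then $x\le y$.

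(b) If $x\ll y$ with $x,y\in U$, then $p\ll q$. Indeed $I(x,y)\cap U$ has positive volume, so the upper bound in (\ref{unif}) gives $J(p,q)$ positive volume.

(c) If $p\ll q$, every nonempty open subset of $I(p,q)$ contains at least ${\rm const}\cdot\rho_n$ points of $f_n(C_n)$ for large $n$. This is the lower bound in (\ref{unif}), applied to a small interval.

Suppose now that $x\in U$ had two partners $p\ne q$, labelled so that $q\not\le p$. By (b), $p$ lies in an open interval of the kind considered in (c). Inside this interval choose a nonempty open set $O$ whose closure lies in $I^+(p)\setminus J^+(q)$. By (a), every partner of a point of $\overline O$ lies in the compact set $Z=\overline U\cap J^+(x)\setminus I^+(x)$. So the elements that $f_n$ sends into $O$ eventually lie in any given neighborhood of $Z$. Since $Z$ has measure zero they number $o(\rho_n)$, contradicting (c). Therefore $\Gamma$ is, over $U$, the graph of a map $F$. Compactness of $\Gamma$ makes $F$ continuous and the convergence locally uniform.

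Let $x\ne y$ in $U$, labelled so that $y\not\le x$, and choose $z\in U\cap I^+(x)\setminus J^+(y)$. Then $F(x)\ll F(z)$ by (b), while $F(y)\not\ll F(z)$ by (a). So $F$ is injective. If $F(x)\ll F(y)$, then by continuity and (a) we have $x'\le y$ for all $x'$ near $x$, whence $x\ll y$. Finally, by (c), each point of $I(F(x_-),F(x_+))$ has a partner, which by (a) lies in $J(x_-,x_+)\subset U$. Thus $F$ maps $I(x_-,x_+)$ bijectively onto $I(F(x_-),F(x_+))$ and preserves $\ll$ in both directions. It is a homeomorphism there, being continuous and injective on the compact set $J(x_-,x_+)$. Hence the dimensions agree, and the theorem of [3] and [4] applies.
\end{proof}

\section*{Averaging over light cones}

In this section and the next two we work in one chart. Let $K=[-1,1]^d$ and let $D$ be the closed ball of radius $100d$. By choosing unimodular coordinates, dilating them, and multiplying $g$ by a constant, we can center on any point of $U$ a {\it standard chart}, with the following properties:
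\begin{itemize}
\item on $D$ we have $\det g=-1$, and $g$ is close in $C^2$ to the Minkowski metric $\eta$;
\item $D\subset I(x_-,x_+)$ for some $x_\pm$ with $J(x_-,x_+)\subset U$;
\item causal curves with both ends in $2K$ stay in the interior of $\frac12D$.
\end{itemize}
(The last uses strong causality.) The set $X=C\cap K$ is then a Poisson process whose intensity is a fixed multiple of $\rho$. We absorb the multiple into $\rho$.

For any metric this close to $\eta$, the interior of $\frac12D$ is a convex normal neighborhood. Its world function $\sigma(x,y)$, half the signed squared geodesic distance, is smooth on $2K\times2K$ and depends continuously on the metric in the $C^\infty$ topologies. Two points are joined by a causal curve within the neighborhood iff $\sigma\le0$. Off the diagonal, neither $\partial_x\sigma$ nor $\partial_y\sigma$ vanishes. The map $z\mapsto\partial_y\sigma(y,z)$ is a diffeomorphism onto its image, and in either argument
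\begin{equation}
g^{\mu\nu}\partial_\mu\sigma\,\partial_\nu\sigma=2\sigma.\label{eik}
\end{equation}

Let $\mathcal R$ be the set of pairs $(x,y)$ with $x\in K$, $y\in\operatorname{int}K$ and $x\ne y$. An {\it amplitude} is a smooth function on $K\times K$ with compact support in $\mathcal R$. Fix a smooth $\psi\ge0$ with support in $(0,1)$ and integral $1$. Put $\psi_t(s)=|t|^{-1}\psi(s/t)$ for $0<|t|\le1$, and let $\psi_0$ be the Dirac delta. For an amplitude $a$, define
\[
R^a_tv(x)=\int a(x,y)\,\psi_t(\sigma(x,y))\,v(y)\,dy .
\]
This averages $v$ over a shell just outside the light cone of $x$ if $t>0$, just inside it if $t<0$, and over the cone itself if $t=0$.

The signs $\lesssim$ and $O(\cdot)$ will hide constants that may depend on the chart, the amplitudes, $\eps$ and the number $m$ of derivatives, but not on $\rho$ or the shell widths. Using $\sigma$ as a coordinate, we find
\begin{equation}
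\int|a|\psi_t(\sigma)\,dy\lesssim1,\qquad\int_K|a|\psi_t(\sigma)\,dx\lesssim1,\qquad|R^a_tv-R^a_0v|\lesssim|t|\,\|v\|_{C^1}.\label{mass}
\end{equation}
With $Z_\mu=(\partial\sigma/\partial x^\mu)\nabla_y\sigma/|\nabla_y\sigma|^2$, an integration by parts gives
\begin{equation}
\frac{\partial}{\partial x^\mu}R^a_tv=\int\psi_t(\sigma)\Big[\frac{\partial (av)}{\partial x^\mu}-\operatorname{div}_y(avZ_\mu)\Big]dy .\label{deriv}
\end{equation}
This holds even when $v$ depends on $x$ as well as $y$. In particular $R_t^a$ is bounded on $C^m(K)$, uniformly in $t$.

Two thin shells about the same cone need have no points in common. Nevertheless they act in almost the same way.

\begin{lemma}
Let $|t|,|t'|\le r\le1$, and put $\Delta^a=R^a_t-R^a_{t'}$. For any amplitudes $a$, $a'$,
\[
\|\Delta^a\Delta^{a'}\|_{C^m\to C^m}\lesssim r^{1/5},\qquad\|\Delta^a\|_{L^2\to L^2}\lesssim r^{1/10}.
\]
\end{lemma}

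\begin{proof}
We may assume $t,t'\ne0$, the remaining case being a limit. Put $\kappa=\psi_t-\psi_{t'}$. Then $\kappa=\Xi'$, where $|\Xi|\le1$ and $\Xi$ vanishes outside $[-r,r]$. Let $a''(y,z)$ stand for either $a'(y,z)$ or $a(z,y)$. We claim that
\begin{equation}
\sup_x\int_Kdz\,\Big|\int a(x,y)\,a''(y,z)\,\kappa(\sigma(x,y))\,\kappa(\sigma(y,z))\,dy\Big|\lesssim r^{1/5}.\label{schur}
\end{equation}
The first choice of $a''$ then gives the first bound for $m=0$, and (\ref{deriv}) extends it to all $m$. The second choice gives the second bound, by Schur's test applied to the symmetric kernel of $\Delta^a(\Delta^a)^*$.

Set $p=\nabla_y\sigma(x,y)$ and $q=\nabla_y\sigma(y,z)$. On the support of the integrand their lengths are bounded above and below. Let $G=|p|^2|q|^2-(p\cdot q)^2$, and let $\chi$ be a smooth cutoff in $G/\theta^2$ that vanishes for $G\le\theta^2$ and equals $1$ for $G\ge2\theta^2$.

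In the part of (\ref{schur}) weighted by $1-\chi$, fix $x$ and $y$ and change variables from $z$ to $q$. Then $q$ lies within $O(\theta)$ of a bounded piece of the line $\R p$, a set covered by $O(1/\theta)$ balls of radius $\theta$. The integral of $|\kappa(\sigma(y,z))|$ over each ball is $O(\theta^{d-1})$. Integrating afterwards over $y$, we get $O(\theta^{d-2})$, which is $O(\theta)$ because $d\ge3$.

In the part weighted by $\chi$, use the vector field $Y=(|q|^2p-(p\cdot q)q)/G$. It satisfies $Y\cdot p=1$ and $Y\cdot q=0$, so
\[
\kappa(\sigma(x,y))\,\kappa(\sigma(y,z))=Y\cdot\nabla_y\big[\Xi(\sigma(x,y))\,\kappa(\sigma(y,z))\big].
\]
Integrate by parts in $y$, noting that $|\operatorname{div}_y(aa''\chi Y)|\lesssim\theta^{-4}$. The $z$ integral of $|\kappa|$ is $O(1)$ and the $y$ integral of $|\Xi|$ is $O(r)$, so this part is $O(r\theta^{-4})$. Taking $\theta=r^{1/5}$ proves (\ref{schur}).
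\end{proof}

\section*{Sprinkled points near a light cone}

Fix $0<\eps<1/2$ and put
\[
\delta=\rho^{-1+\eps},\qquad c=\frac{\eps}{3(d+1)} .
\]
A shell of width $\delta$ holds only about $\rho^\eps$ points, but this is enough for sums to imitate integrals. Let $\nu$ be the measure giving mass $1/\rho$ to each point of $X$. Let $\|\cdot\|_2$ be the norm of $L^2(\nu)$ and $\|\cdot\|_\infty$ the maximum over $X$. For $t\ne0$ define
\[
S^a_tv(x)=\int a(x,y)\,\psi_t(\sigma(x,y))\,v(y)\,d\nu(y)\qquad(x\in K).
\]

\begin{lemma}
Fix an amplitude $a$, an amplitude $w\ge0$, and numbers $t,t',r$, possibly depending on $\rho$, with $\delta\le|t|,|t'|\le r\le1$. The following hold with overwhelming probability.

{\rm(a)} The integrals $\int|a|\psi_t(\sigma)\,d\nu(y)$ and $\int|a|\psi_t(\sigma)\,d\nu(x)$ are $O(1)$, uniformly in the remaining variable.

{\rm(b)} For all $x\in K$ and all $v\in C^1(K)$, both $|S^a_tv(x)-R^a_tv(x)|$ and $|\int v\,d\nu-\int_Kv\,dy|$ are $O(\rho^{-c}\|v\|_{C^1})$.

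{\rm(c)} Every point of $K$ is within $O(\rho^{-c})$ of $X$. Every null pair in a given compact subset of $\mathcal R$ is within $O(\rho^{-c})$ of a pair from $X$ with $0<\sigma<\delta$, and of another with $-\delta<\sigma<0$.

{\rm(d)} $\|S^a_t-S^a_{t'}\|_{2\to2}\lesssim r^{1/10}+\rho^{-c}$.

{\rm(e)} If $P=S^w_\delta+S^w_{-\delta}$ and $j=\lceil10/c\rceil$, then $\|P^j\|_{2\to\infty}\lesssim\rho^{c/2}$.
\end{lemma}

\begin{proof}
Suppose $\sup|\varphi|$ and $\int_K\varphi^2$ are both $O(1/\delta)$. Bernstein's inequality for Poisson sums gives $|\int\varphi\,d\nu-\int_K\varphi|\le\rho^{-\eps/3}$, except with probability $2\exp(-{\rm const}\cdot\rho^{\eps/3})$. Apply this to $1$, $a\psi_t(\sigma)$ and $|a|\psi_t(\sigma)$, as functions of either variable, restricted to the cubes of a partition of $K$ of mesh about $\rho^{-c}$. Let the other variable run over a grid of spacing $\rho^{-3}$. The kernels have Lipschitz constants $O(\rho^2)$, so the estimates extend off the grid. The errors, summed over the cubes, come to $O(\rho^{cd-\eps/3})=O(\rho^{-c})$. With (\ref{mass}) this proves (a). It also proves (b), once $v$ is replaced in each cube by its value at the center.

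For (c), every cube is occupied. Given a null pair $(x_0,y_0)$, choose $x\in X$ within $O(\rho^{-c})$ of $x_0$, and let $x'$ be the nearest grid point. A ball of radius $O(\rho^{-c})$ about $y_0$ meets each of the shells $\delta/3<\pm\sigma(x',\cdot)<2\delta/3$ in a volume at least ${\rm const}\cdot\delta\rho^{-c(d-1)}$. Such a set has expected population at least $\rho^{\eps/2}$. Polynomially many such sets suffice for all null pairs, and with overwhelming probability all are occupied.

For (d) we use the matrix Chernoff bound [16, Theorem 1.1]. It implies that if independent positive semidefinite $n\times n$ matrices have norms at most $R$, and their sum has an expectation of norm at most $\mu$, then for $s\ge2e\mu$ the norm of the sum exceeds $s$ with probability at most $n2^{-s/R}$. Conditioning on the number of sprinkled points, we obtain the following. If $v(x)\in\R^n$, where $n$ is at most polynomial in $\rho$ and $|v(x)|^2\lesssim1/\delta$, then with overwhelming probability
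\begin{equation}
\Big\|\int vv^T\,d\nu\Big\|\lesssim\Big\|\int vv^T\,dx\Big\|+\rho^{-\eps/2}.\label{chern}
\end{equation}
By a partition of unity we may suppose that $a$ is supported in $Q_1\times Q_2$, with $Q_1$ and $Q_2$ disjoint boxes. Replace the kernel $\mathcal K=a\,(\psi_t-\psi_{t'})(\sigma)$ by one that is constant on cells of side about $\rho^{-3}$ in these boxes. This changes the operator norms by $O(1/\rho)$ and makes the dimensions polynomial.

First apply (\ref{chern}) to the rows $v(x)=\mathcal K(x,\cdot)\in L^2(Q_2,dy)$. Their squared lengths are $O(1/\delta)$ by (\ref{mass}). By Lemma 2, the operator from $L^2(Q_2,dy)$ to $L^2(Q_1,\nu)$ with kernel $\mathcal K$ then has squared norm $O(r^{1/5}+\rho^{-\eps/2})$. Next condition on $X\cap Q_1$, which is independent of $X\cap Q_2$, and apply (\ref{chern}) to the columns $v(y)=\mathcal K(\cdot,y)\in L^2(Q_1,\nu)$. Their squared lengths are $O(1/\delta)$ by (a), and $\|\int vv^Tdy\|$ is the squared norm just estimated. This proves (d).

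For (e), let $P_1=2S^w_{r_1}$ with $r_1=\rho^{-c/2}$, and let $E=P-P_1$. The kernel of $P_1$ is $O(\rho^{c/2})$, so $\|P_1\|_{2\to\infty}\lesssim\rho^{c/2}$. By (d), $\|E\|_{2\to2}\lesssim\rho^{-c/20}$. Since $\|v\|_\infty\le\rho^{1/2}\|v\|_2$, it follows that $\|E^j\|_{2\to\infty}\lesssim1$. By (a) and Schur's test, $E$ and $P$ are bounded in both norms. The identity $P^j=E^j+\sum_{i<j}E^iP_1P^{j-1-i}$ finishes the proof.
\end{proof}

We also need to know that a smooth function cannot hide between the sprinkled points.

\begin{lemma}
Let $c'>0$, $\lambda\ge0$ and $m>\max(1,1/c')$. Let $H$ be a function on a fixed box with $\|H\|_{C^m}\lesssim1$. Suppose that every point of the box is within $O(\rho^{-c'})$ of a point where $H\le\lambda$, and of a point where $H\ge-\lambda$. Then, for large $\rho$,
\[
|H|\lesssim\lambda+1/\rho,\qquad|\nabla H|\lesssim\rho^{1/m}(\lambda+1/\rho).
\]
\end{lemma}

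\begin{proof}
On a subcube of side $h=\rho^{-1/m}$, let $p$ be a Taylor polynomial of $H$ of degree $m-1$. Then $|H-p|\lesssim h^m$ and $|\nabla(H-p)|\lesssim h^{m-1}$. Equivalence of norms on polynomials of this degree gives $\sup|\nabla p|\lesssim h^{-1}\sup|p|$. Hence
\[
\sup|p|\le\lambda+O(h^m)+O(\rho^{-c'}/h)\sup|p| .
\]
The last coefficient tends to zero, and both bounds follow.
\end{proof}

\section*{Rigidity in a single cube}

We can now pass from a small fixed error to an error of nearly $1/\rho$.

\begin{proposition}
Let $m\ge4/c$. For all sufficiently small $\gamma>0$, the following holds with overwhelming probability. Let $\tilde g$ be a smooth metric on $D$, within $\gamma$ of $g$ in $C^2$, whose world function $\sigma'$ is within $\gamma$ of $\sigma$ in $C^{m+2}(2K\times2K)$. Let $f:X\to2K$ satisfy $|f(x)-x|\le\gamma$ and
\begin{equation}
\sigma(x,y)\,\sigma'(f(x),f(y))\ge0\qquad(x,y\in X).\label{sign}
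\end{equation}
Then there is a map $\Phi:K\to2K$ with $\|\Phi-\id\|_{C^m}=O(\gamma)$ such that $|f-\Phi|\lesssim\rho^{-1+2\eps}$ on $X$, and such that the part of $\Phi^*\tilde g$ that is trace-free with respect to $g$ is $O(\rho^{-1+3\eps})$ on $\frac12K$.
\end{proposition}

\begin{proof}
We will choose a small constant $r$, then $\gamma$, and then take $\rho$ large. The only probabilistic input is Lemma 3, for finitely many amplitudes and shell widths that do not depend on $\tilde g$ or $f$.

\medskip\noindent{\it Weights.} The light cone of every $x\in K$ meets the interior of $K$ away from $x$. For the flat metric, move from $x$ by $\frac12(\pm1,\pm(d-1)^{-1/2},\dots,\pm(d-1)^{-1/2})$, with the signs chosen to point inward. The property persists for $g$ near $\eta$. So we can fix an amplitude $w\ge0$ that is positive somewhere on the cone of each $x\in K$. We also make it positive whenever $x\in\frac12K$ and $|y-x|=1/4$.

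With $\partial_\mu=\partial/\partial x^\mu$, the matrix
\[
Q_{\mu\nu}(x)=\int w\,\partial_\mu\sigma\,\partial_\nu\sigma\,\psi_0(\sigma)\,dy
\]
is smooth. It is positive definite, because for $d\ge3$ no open piece of a null cone lies in a hyperplane. Put $W^\mu=w\,(Q^{-1})^{\mu\nu}\partial_\nu\sigma$, so that
\begin{equation}
\int W^\mu\,\partial_\nu\sigma\,\psi_0(\sigma)\,dy=\delta^\mu_\nu .\label{norm}
\end{equation}
Let $T_t$ and $\hat T_t$ be the operators $R_t$ and $S_t$ with the matrix amplitude $W^\mu\,\partial\sigma/\partial y^\nu$. They act on $\R^d$-valued functions.

\medskip\noindent{\it The choice of $\Phi$.} We define $\Phi$ by the equation
\begin{equation}
\mathcal F(\Phi)(x):=\int W(x,y)\,\sigma'(\Phi(x),\Phi(y))\,\psi_0(\sigma)\,dy+\hat T_r(f-\Phi)(x)=0\qquad(x\in K).\label{gauge}
\end{equation}
By (\ref{deriv}), $\mathcal F$ is a continuously differentiable map from a neighborhood of $\id$ in $C^m(K,\R^d)$ into that space. When $\sigma'=\sigma$, the integral vanishes at $\Phi=\id$, and by (\ref{norm}) its derivative there is $1+T_0$. The kernel of $T_r$ is smooth, so the second estimate of Lemma 3(b) gives $\|\hat T_r-T_r\|_{C^m\to C^m}\le B_r\rho^{-c}$. Here and below $B_r$ denotes a constant depending on $r$. With $\Delta=T_0-T_r$ we therefore have
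\[
\|\mathcal F(\id)\|_{C^m}\le B_r\gamma,\qquad\|D\mathcal F(\Phi)-(1+\Delta)\|\lesssim\gamma+\|\Phi-\id\|_{C^m}+B_r\rho^{-c}.
\]
For small $r$, Lemma 2 gives $\|\Delta^2\|\le1/2$. Then $(1+\Delta)^{-1}=(1-\Delta)(1-\Delta^2)^{-1}$ is bounded independently of $r$. For small $\gamma$ and large $\rho$, the map $\Phi\mapsto\Phi-(1+\Delta)^{-1}\mathcal F(\Phi)$ is thus a contraction of a ball about $\id$ of radius $\gamma_1=B_r\gamma$, where we may assume $\gamma\le\gamma_1\le1$. Its fixed point solves (\ref{gauge}).

Put $u=f-\Phi$ on $X$, $\bar u=\|u\|_\infty\le2\gamma_1$, and $\tilde\sigma(x,y)=\sigma'(\Phi(x),\Phi(y))$. The mean value theorem gives, for $x,y\in X$,
\begin{equation}
\sigma'(f(x),f(y))=\tilde\sigma(x,y)+\partial_x\sigma\cdot u(x)+\partial_y\sigma\cdot u(y)+O\big(\gamma_1(|u(x)|+|u(y)|)\big).\label{taylor}
\end{equation}

\medskip\noindent{\it The mismatch of the cones.} Near the null pairs in $\supp w$ we have $\partial\sigma/\partial y^0\ne0$. So $y$ can be moved in the time direction, by $O(|\sigma|)$, to a point $y^*$ on the cone of $x$. Define
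\[
H(x,y)=\tilde\sigma(x,y^*).
\]
Locally this is a function of $(x,\vec y\,)$ alone, bounded in $C^m$, and $|\tilde\sigma-H|\lesssim|\sigma|$. By (\ref{sign}) and (\ref{taylor}), we have $H\ge-O(\bar u+\delta)$ at pairs from $X$ with $0<\sigma<\delta$, and $H\le O(\bar u+\delta)$ at pairs from $X$ with $-\delta<\sigma<0$. Lemma 3(c) and Lemma 4, applied in finitely many boxes, give
\begin{equation}
\|H\|_{C^1}\lesssim\rho^{1/m}(\bar u+\delta)\label{H}
\end{equation}
on a fixed neighborhood of the null pairs in $\supp w$. Multiplying by a fixed cutoff, we may regard $H$ as defined everywhere, with the same bound.

\medskip\noindent{\it From inequalities to an estimate.} Let $a$ be an amplitude with $|a|\lesssim w$. For $x\in X$ and $t=\pm\delta$, put
\begin{align*}
Y^a_t(x)&=\int a\,\psi_t(\sigma)\,\sigma'(f(x),f(y))\,d\nu(y),\\
Y^a(x)&=\int a\,\big[\tilde\sigma+\partial_x\sigma\cdot u(x)\big]\,\psi_0(\sigma)\,dy+S_r^{a\partial_y\sigma}u(x).
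\end{align*}
Insert (\ref{taylor}) into $Y_t^a$ and replace $\tilde\sigma$ by $H$, at a cost $O(\delta)$. Convert the sums involving $H$ and $\partial_x\sigma$ into integrals over the cone, using Lemma 3(b), (\ref{mass}) and (\ref{H}). With $P$ as in Lemma 3(e), the result is
\begin{equation}
|Y^a_t-Y^a|\lesssim\big|(S_t^{a\partial_y\sigma}-S_r^{a\partial_y\sigma})u\big|+\gamma_1(|u|+P|u|)+\lambda,\qquad\lambda:=\delta+\rho^{-c+1/m}\,\bar u .\label{err}
\end{equation}
If $a\ge0$, then (\ref{sign}) gives $Y^a_{-\delta}\le0\le Y^a_\delta$, and hence
\[
|Y^a|\le|Y^a_\delta-Y^a|+|Y^a_{-\delta}-Y^a| .
\]
Now $Y^a$ is linear in $a$, and for a large constant $\beta$ each $W^\mu$ is the difference of the nonnegative amplitudes $W^\mu+\beta w$ and $\beta w$. Moreover (\ref{norm}) and (\ref{gauge}) say precisely that $Y^{W^\mu}=u^\mu$. Therefore, at every point of $X$,
\begin{equation}
|u|\lesssim\sum_a\sum_{t=\pm\delta}\big|(S_t^{a\partial_y\sigma}-S_r^{a\partial_y\sigma})u\big|+\gamma_1(|u|+P|u|)+\lambda ,\label{key}
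\end{equation}
where $a$ runs over these $d+1$ amplitudes. The implied constant does not depend on $r$ or $\gamma$.

\medskip\noindent{\it Closing the estimate.} Take $L^2(\nu)$ norms in (\ref{key}). By Lemma 3(a) and (d),
\[
\|u\|_2\lesssim(r^{1/10}+\rho^{-c}+\gamma_1)\|u\|_2+\lambda .
\]
We now fix $r$, and then $\gamma$, small enough that the first term can be absorbed and the earlier requirements are met. From here on constants may depend on $r$. We have $\|u\|_2\lesssim\lambda$.

Return to (\ref{key}). The operators $S_r$ have bounded kernels, so their contribution is $O(\|u\|_2)$. The contribution of the operators $S_{\pm\delta}$ is $O(P|u|)$. After absorbing $\gamma_1|u|$ we are left with $|u|\lesssim P|u|+\lambda$. Since $P$ preserves positivity and $P1\lesssim1$, we may iterate this $j$ times and use Lemma 3(e):
\[
\bar u\lesssim\big\|P^j|u|\big\|_\infty+\lambda\lesssim\rho^{c/2}\lambda\le\rho^{c/2}\delta+\rho^{-c/4}\,\bar u .
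\]
Hence $\bar u\lesssim\rho^{-1+2\eps}$, and (\ref{H}) gives $\|H\|_{C^1}\lesssim\rho^{-1+3\eps}$.

\medskip\noindent{\it The metric.} Let $x\in\frac12K$, and let $y$ be on its cone with $|y-x|=1/4$. The function $\tilde\sigma-H$ vanishes on the hypersurface $\sigma=0$, so its differential there is a multiple of $d\sigma$. Comparing derivatives in $y^0$ shows that the multiple is $1+O(\gamma)$. Thus
\[
\tilde\sigma=O(\rho^{-1+3\eps}),\qquad\partial_x\tilde\sigma=(1+O(\gamma))\,\partial_x\sigma+O(\rho^{-1+3\eps}),
\]
the factor in parentheses being a scalar. But $\tilde\sigma$ obeys (\ref{eik}) for the metric $\Phi^*\tilde g$. So the inverse of that metric, evaluated twice on $\partial_x\sigma$, is $O(\rho^{-1+3\eps})$. As $y$ varies, $\partial_x\sigma$ runs through all the $g$-null directions at $x$, with length bounded below. A quadratic form that vanishes on the null cone is a multiple of $g^{-1}$, so on forms modulo $g^{-1}$ the maximum over unit null covectors is a norm. The inverse of $\Phi^*\tilde g$ is therefore within $O(\rho^{-1+3\eps})$ of a multiple of $g^{-1}$, and the last assertion follows.
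\end{proof}

\section*{Putting the cubes together}

\begin{proof}[Proof of Theorem 1]
It suffices to prove the theorem with $5\eps$ in place of $\eps$, for small $\eps$. Choose $m\ge4/c$ with $m-1\ge k/\eps$. Cover $\overline{U_0}$ by the interiors of finitely many cubes $\frac12K_i$ from standard charts, and fix $\gamma$ small enough for all of them. Call $C$ {\it good} if the Proposition holds in each chart, if Lemma 3(c) does too, and if the counting measure of $C$ divided by $\rho$ is within $o(1)$ of $V|_U$ in the Prokhorov metric. If this $o(1)$ decreases slowly enough, $C$ is good with overwhelming probability.

We claim that for some $\alpha$ and $B$ the conclusion holds for all good $C$ once $\rho$ is large. Otherwise there are $\rho_n\to\infty$, good sets $C_n$, metrics $g_n\in\mathcal G$ and $(1/n)$-uniform embeddings $f_n$ for which it fails with $B=n$. Take the subsequence and the map $F$ given by Lemma 1, with $F^*g_\infty=\Omega_\infty^2g$. Put
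\[
\tilde g_n=\Omega_\infty^{-2}F^*g_n,\qquad\tilde f_n=F^{-1}\circ f_n .
\]
In each chart $\tilde g_n\to g$ smoothly and $\tilde f_n-\id\to0$ uniformly. By the last assertion of Lemma 1, $g_\infty$-causal curves between points of $F(2K_i)$ stay in the interior of $F(\frac12D_i)$. By the limit curve theorem, so do $g_n$-causal curves when $n$ is large. The causal relation between such points can therefore be read from the sign of the world function of $\tilde g_n$, and (\ref{sign}) holds. For large $n$ the Proposition supplies maps $\Phi_i$.

At the points of $C_n\cap K_i\cap K_l$, the maps $\Phi_i$ and $\Phi_l$ differ by $O(\rho_n^{-1+2\eps})$. Embed $M$ in a Euclidean space. By Lemma 4, $\Phi_i-\Phi_l=O(\rho_n^{-1+3\eps})$ in $C^1$ near $\frac12K_i\cap\frac12K_l$. Average the $\Phi_i$ with a partition of unity subordinate to the interiors of the $\frac12K_i$, and project to the nearest point of $M$. This gives a map $\Psi$ on a neighborhood of $\overline{U_0}$, within $O(\gamma)$ of the identity in $C^m$. For small $\gamma$ it is an embedding of $U_0$. At each point its value and derivative are within $O(\rho_n^{-1+3\eps})$ of those of one of the $\Phi_i$.

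Let $\Phi=F\circ\Psi$, and let $\Omega^2=g^{\mu\nu}(\Phi^*g_n)_{\mu\nu}/d$. Then $\operatorname{dist}(f_n,\Phi)=O(\rho_n^{-1+3\eps})$. On a neighborhood of $\overline{U_0}$, the tensor $\Phi^*g_n-\Omega^2g$ is $O(\rho_n^{-1+3\eps})$ in $C^0$ and bounded in $C^{m-1}$. By interpolation it is $O(\rho_n^{-1+4\eps})$ in $C^k(U_0)$. All the implied constants are independent of $n$, as are the bounds on $d\Phi$, its inverse and $\ln\Omega$. So the conclusion holds for large $n$, a contradiction.
\end{proof}

\section*{What is left for number to do?}

Only the function $\Omega$ remains undetermined. No causet can fix it to better than $\rho^{-1/2}$: the metrics $g$ and $(1+s)^2g$ have the same order, and if $s=o(\rho^{-1/2})$ their sprinklings differ by $o(1)$ in total variation. When number matches volume to Poisson accuracy, this limit is nearly attained, and we obtain the approximate isometry that [1] asks for.

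\begin{corollary}
In Theorem 1, suppose also that $|N(A)/\rho-V'(A)|\le\rho^{-1/2}\ln\rho$ for all $A=J'(f(x),f(y))$. Then one can add the conclusion $\|\Phi^*g'-g\|_{C^k(U_0)}\le\rho^{-1/2+\eps}$.
\end{corollary}

\begin{proof}
Apply Theorem 1 on a slightly larger region, with a much smaller $\eps'$ and with $m\gg k/\eps'$ derivatives. Let $\ell=\rho^{-\eps'}$. Within $O(\ell)$ of any point there are elements $x\prec y$ whose separation in a standard chart is $\ell\,\partial_0+o(\ell)$. The volume of $J(x,y)$ is of order $\ell^d$. With overwhelming probability all such intervals have populations $\rho V+O(\rho^{1/2}\ln\rho)$.

The interval $A=J'(f(x),f(y))$ has the same population. It lies in the image of $\Phi$, since it is contained in a $\hat g$-interval whose diameter tends to zero. A causal curve for either of $\Phi^*g'$ and $\Omega^2g$ becomes causal for the other when tilted toward the future at a rate $O(\rho^{-1+\eps'})$. So by (\ref{pos}) and (\ref{conf}), $\Phi^{-1}(A)$ lies between two $g$-intervals whose tips are within $O(\rho^{-1+\eps'})$ of $x$ and $y$. It follows that
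\[
\int_{J(x,y)}(\Omega^d-1)\,dV=O(\rho^{-1/2}\ln\rho).
\]
Hence $|\Omega^d-1|\lesssim\ell^{-d}\rho^{-1/2}\ln\rho$ somewhere in $J(x,y)$. Lemma 4, with $c'=\eps'$, extends this bound to every point, and interpolation finishes the proof.
\end{proof}

The field equations can do most of this work, and do it more accurately. Write $\mathcal W$ for the Weyl tensor and $\mathcal W^2=\mathcal W_{abce}\mathcal W^{abce}$.

\begin{corollary}
In Theorem 1, let $d=4$ and let $U_0$ be connected. Suppose that $g$ and $g'$ solve the vacuum Einstein equations, with arbitrary cosmological constants, and that $\mathcal W^2\ne0$ on $\overline{U_0}$ for $g$. Then $\Omega$ in (\ref{conf}) can be taken to be constant.
\end{corollary}

\begin{proof}
We use the identity behind the characterization of conformally Einstein spaces in [17]. In four dimensions, the divergence of the Weyl tensor of $\Omega^2g$ is
\[
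\nabla_e\mathcal W_{abc}{}^e+\mathcal W_{abc}{}^e\,\partial_e\ln\Omega .
\]
The divergence vanishes for the Einstein metrics $g$ and $\Phi^*g'$. Apply Theorem 1 on a slightly larger connected region, with $k+3$ derivatives and $\eps/2$. It gives $\mathcal W_{abc}{}^e\partial_e\ln\Omega=O(\rho^{-1+\eps/2})$ in $C^k$. Since $\mathcal W^{abc}{}_f\mathcal W_{abc}{}^e=\frac14\mathcal W^2\delta^e_f$, the same bound holds for $d\ln\Omega$, and we integrate.
\end{proof}

\Remark For a region of the Schwarzschild spacetime, then, the Poisson fluctuations affect just one number, the overall scale. Its uncertainty is the $\delta V\sim\sqrt V$ that enters the argument of [1] for a fluctuating cosmological constant.

\section*{Can one do better than $1/\rho$?}

Below $1/\rho$, the nearly null pairs are too scarce to brace one another.

\begin{theorem}
Let $U$ be an open interval in Minkowski space of dimension $d\ge4$, and let $\eps>0$. With probability tending to $1$, the elements of $C$ can be displaced in time, each by less than $1/\rho$, so that they induce the order of $C$ in every smooth metric $g'$ with $|g'_{\mu\nu}-\eta_{\mu\nu}|\le\rho^{-1-\eps}$. Consequently, for $k\ge2$, Theorem 1 becomes false if the exponent in (\ref{conf}) is replaced by any number less than $-1$.
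\end{theorem}

\begin{proof}
Put $\tau=\rho^{-1-\eps/2}$ and $s(x,y)=|y^0-x^0|-|\vec y-\vec x|$. Two elements are related iff $s\ge0$. Join them by an edge if $|s|\le\tau$. We show first that the resulting graph is a forest of small trees.

Fix an integer $\ell>2/\eps$. The expected number of subtrees with $\ell+1$ vertices is $O(\rho(\rho\tau)^\ell)$, which tends to zero. So with probability tending to $1$, no component has more than $\ell$ vertices. To count cycles, bound the indicator of an edge by $\chi(y-x)$, where
\[
\chi(t,\vec\xi\,)=\varphi(|\vec\xi\,|)\Big[\zeta\Big(\frac{t-|\vec\xi\,|}\tau\Big)+\zeta\Big(\frac{t+|\vec\xi\,|}\tau\Big)\Big]
\]
and $\varphi$, $\zeta$ are fixed nonnegative even bump functions. The expected number of $j$-cycles is at most $\rho^jV(U)$ times the $j$-fold convolution $\chi^{*j}(0)$, and $\chi^{*j}(0)\lesssim\int|\hat\chi|^j$. The Fourier transform is
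\[
\hat\chi(\omega,\vec k)=\tau\hat\zeta(\tau\omega)\big[\mathcal I(\omega,\vec k)+\mathcal I(-\omega,\vec k)\big],\qquad\mathcal I(\omega,\vec k)=\int\varphi(|\vec\xi\,|)\,e^{-i\omega|\vec\xi|-i\vec k\cdot\vec\xi}\,d\vec\xi .
\]
By Plancherel's theorem, $\int|\mathcal I|^2d\vec k\lesssim1$. Also $|\mathcal I|\lesssim1/(1+|\omega|)$. For $|\vec k|<|\omega|/2$ this follows from one radial integration by parts. For $|\vec k|\ge|\omega|/2$ it follows from the angular integral over $S^{d-2}$, which is $O(1/(|\vec\xi\,||\vec k|))$ when $d\ge4$. Hence, for $j\ge3$,
\[
\int|\hat\chi|^j\lesssim\tau^j\int\frac{|\hat\zeta(\tau\omega)|^j}{1+|\omega|}\,d\omega\lesssim\tau^j\ln(1/\tau).
\]
The expected number of cycles of length at most $\ell$ is therefore $O((\rho\tau)^3\ln\rho)$, which tends to zero. Since $\rho^2\tau^d\to0$, we may also assume that no two elements are within a coordinate distance $10\tau$. Then $|y^0-x^0|>\tau$ on every edge.

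Root each tree and work outward. Displace each new vertex in time so that $s$, on the edge to its parent, increases by $\tau/(4\ell)$ if the pair is related and decreases by $\tau/(4\ell)$ if it is not. No element moves by more than $\tau/4$. Every pair keeps its relation or lack of one, and every pair now has $|s|\ge\tau/(4\ell)$. The cones of $g'$ lie between those of the flat metrics with light speeds $1\pm O(\rho^{-1-\eps})$. Since $\rho^{-1-\eps}=o(\tau)$, the metric $g'$ induces the same order.

For the last assertion take $g'=\eta+\beta\phi\,dt^2$ with $\beta=\rho^{-1-\eps}$. Here $\phi$ is smooth with compact support, $|\phi|\le1$, and $\phi=(x^1)^2-(x^2)^2$ on a small ball in $U_0$, on whose center we place the origin. These metrics belong to one bounded family. The embedding just constructed is $\alpha$-uniform for any fixed $\alpha$, with probability tending to $1$: each $g'$-interval lies between flat ones whose tips differ by $O(1/\rho)$, and flat intervals obey a uniform law of large numbers. On the ball, the Weyl tensor of $g'$ satisfies
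\[
\mathcal W^2=\frac{8(d-3)}{d-2}\,\beta^2+O(\beta^3).
\]
If (\ref{conf}) held with error $\rho^{-1-2\eps}$ and $k\ge2$, then $\mathcal W^2$ would be $O(\rho^{-2-4\eps})$ throughout $\Phi(U_0)$, because $\Omega^2\eta$ is conformally flat. By (\ref{pos}), $\Phi(U_0)$ meets the ball. This is a contradiction.
\end{proof}

\section*{What remains open}

Theorem 1 does not say that a causet resolves ripples shorter than the spacing of its elements; the bounds on derivatives exclude these from the start. It says that smooth geometry is fixed to very high precision. The proof uses finitely many derivatives, but their number grows as $\eps\to0$, and we have not found the best exponent for a given finite smoothness. The constants come partly from a compactness argument and are not explicit, and nothing is claimed at the boundary of $U$. Optimality has been proved only for $d\ge4$. Finally, the causet has been assumed to come from a sprinkling, so the question of whether a dynamics will produce such causets is untouched.

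\section*{References}
{\small\setlength{\parindent}{0pt}

[1] R.D.~Sorkin, ``Causal Sets: Discrete Gravity (Notes for the Valdivia Summer School)'', gr-qc/0309009.

[2] L.~Bombelli, J.~Lee, D.~Meyer and R.D.~Sorkin, ``Space-time as a causal set'', {\it Phys. Rev. Lett.} {\bf 59}: 521 (1987).

[3] S.W.~Hawking, A.R.~King and P.J.~McCarthy, ``A new topology for curved space-time which incorporates the causal, differential, and conformal structures'', {\it J. Math. Phys.} {\bf 17}: 174 (1976).

[4] D.~Malament, ``The class of continuous timelike curves determines the topology of spacetime'', {\it J. Math. Phys.} {\bf 18}: 1399 (1977).

[5] L.~Bombelli and D.A.~Meyer, ``The origin of Lorentzian geometry'', {\it Phys. Lett. A} {\bf 141}: 226 (1989).

[6] L.~Bombelli, ``Statistical Lorentzian geometry and the closeness of Lorentzian manifolds'', {\it J. Math. Phys.} {\bf 41}: 6944 (2000).

[7] M.~Braun, ``Spacetime reconstruction by order and number'', arXiv:2507.01907.

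[8] O.~M\"uller, ``On the Hauptvermutung of Causal Set Theory'', arXiv:2503.01719.

[9] N.~Madsen, ``On the Uniqueness of Embeddings of Causal Sets'', arXiv:2607.05840.

[10] N.~Madsen, ``Reconstruction of the Riemann tensor from causal order and element counts'', arXiv:2610.36695.

[11] J.~Henson, ``Constructing an interval of Minkowski space from a causal set'', gr-qc/0601069; S.~Johnston, ``Embedding Causal Sets into Minkowski Spacetime'', arXiv:2111.09331, and ``Simpler embeddings of causal sets into Minkowski spacetime'', arXiv:2502.09701.

[12] V.~Dani, J.~D\'iaz, T.P.~Hayes and C.~Moore, ``Reconstruction of Random Geometric Graphs: Breaking the $\Omega(r)$ distortion barrier'', arXiv:2107.14323.

[13] E.M.~Stein, {\it Harmonic Analysis} (Princeton University Press, 1993).

[14] M.~Rudelson and R.~Vershynin, ``Sampling from large matrices: an approach through geometric functional analysis'', {\it J. ACM} {\bf 54}: article 21 (2007).

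[15] E.~Minguzzi, ``Lorentzian causality theory'', {\it Living Rev. Relativ.} {\bf 22}: 3 (2019).

[16] J.A.~Tropp, ``User-friendly tail bounds for sums of random matrices'', {\it Found. Comput. Math.} {\bf 12}: 389 (2012).

[17] C.N.~Kozameh, E.T.~Newman and K.P.~Tod, ``Conformal Einstein spaces'', {\it Gen. Rel. Grav.} {\bf 17}: 343 (1985).
}

\section*{Glossary}
\begin{description}
\item[amplitude] A smooth weight $a(x,y)$ on $K\times K$ that vanishes near the diagonal and for $y$ near $\partial K$.
\item[bounded family] A smoothly compact set of metrics whose cones lie within those of one globally hyperbolic metric, together with a compact region to receive the causet.
\item[null pair] Two distinct points of a standard chart with $\sigma=0$.
\item[overwhelming probability] Probability whose difference from $1$ decays faster than every power of $\rho$.
\item[shell] The set of $y$ for which $\sigma(x,y)$ lies between $0$ and $t$, for given $x$.
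\item[standard chart] A nearly flat unimodular chart in which causal relations can be read from the sign of $\sigma$.
\item[uniform embedding] A map that reproduces the order exactly, and number as volume in the rough sense of (\ref{unif}).
\end{description}

\end{document}
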